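\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\RS}{\mathsf S}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ev}{\mathsf e}
\newcommand{\od}{\mathsf o}
\newcommand{\blk}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Decomposable Bihook Specht Modules]{Decomposable Bihook Specht Modules in Quantum Characteristic Two}
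\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Speyer and Sutton on decomposable Specht modules indexed by bihooks in quantum characteristic $2$. Over any field, we show that such a module is decomposable only if one of its two hook Specht modules is, or the two charges agree and the bihook lies in one of three explicit families. The proof attaches a $4\times4$ matrix to an endomorphism and reads the KLR degree of the endomorphism from the parities of the entries. In characteristic $0$ this gives a complete classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\mu,\nu)$ be a bipartition of $n$, and let $\RS^{(\mu,\nu)}$ be the graded Specht module for the level two cyclotomic KLR algebra over a field $\F$, with quantum characteristic $e$ and bicharge $(\kappa_1,\kappa_2)$. By Brundan--Kleshchev \cite{BK}, these include the Specht modules for Hecke algebras of type $B$ with integral parameters. If $e\ne2$ and $\kappa_1\ne\kappa_2$, they are all indecomposable \cite[Corollary~3.12]{FS}. We take $e=2$ throughout.

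Already in level one, no classification of the decomposable Specht modules is known. Murphy \cite{Murphy} settled the case of hook partitions in characteristic $2$, and Speyer \cite{Speyer} settled it in every other characteristic. Speyer and Sutton \cite{SS} began the study of level two with the \emph{bihooks}, the bipartitions in which both $\mu$ and $\nu$ are hooks. They observed that $\RS^{(\mu,\nu)}$ is decomposable whenever $\RS^\mu$ or $\RS^\nu$ is, and they found further decomposable modules when $\kappa_1=\kappa_2$. The summands of the latter were studied by Muth, Speyer and Sutton \cite{MSS}.

For $e=2$, Speyer and Sutton conjectured \cite[Section~5]{SS} that their list is complete when $\kappa_1\ne\kappa_2$, and also when $\kappa_1=\kappa_2$ and $\operatorname{char}\F=0$. They classified the decomposable bihook Specht modules with $n\le4$ \cite[Theorem~3.8]{SS}. We prove their conjecture for all $n$.

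The hook $(a+1,1^b)$ has \emph{arm} $a$ and \emph{leg} $b$. Call a bihook $(\mu,\nu)$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(E1)] each of $\mu$ and $\nu$ is a single row or column of even size;
\item[(E2)] both arms and both legs are even, and $|\mu|,|\nu|\ge3$;
\item[(E3)] both arms and both legs are odd, and $|\mu|,|\nu|\ge5$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $e=2$, let $\F$ be any field, and let $(\mu,\nu)$ be a bihook. Suppose that $\kappa_1\ne\kappa_2$ or that $(\mu,\nu)$ is not exceptional. Then $\RS^{(\mu,\nu)}$ is decomposable if and only if $\RS^\mu$ or $\RS^\nu$ is decomposable.
\end{theorem}

A decomposable graded module has a nontrivial idempotent endomorphism of degree $0$. We show that, under the hypotheses of the theorem, every endomorphism of degree $0$ comes from endomorphisms of $\RS^\mu$ and $\RS^\nu$. The KLR grading was used in a related way by Hemmer \cite{Hemmer} to exclude trivial summands of nonhook Specht modules in characteristic $2$. We rely on the presentation, duality and induction theorems of Kleshchev--Mathas--Ram \cite{KMR}. Our leading term arguments are of the kind used by Fayers--Speyer \cite{FS} to study dominated homomorphisms.

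Theorem~\ref{thm:main}, together with the decomposable modules already found by Speyer and Sutton, gives the classification in characteristic $0$; see Corollary~\ref{cor:classification}.

\section{Graded Specht modules and induced endomorphisms}

Let $R_n$ be the KLR algebra of type $A_1^{(1)}$ on $n$ strands, with generators $e(\bi)$ for $\bi\in(\mathbb Z/2)^n$, $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$, as in \cite[Section~3.1]{KMR}. Among its relations are
\begin{gather}
(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\label{eq:dot}\\
\psi_r^2e(\bi)=0\qquad\text{if }i_r=i_{r+1},\label{eq:square}\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)=\pm(y_r-2y_{r+1}+y_{r+2})e(\bi)\qquad\text{if }i_r=i_{r+2}\ne i_{r+1}.\label{eq:braid}
\end{gather}
The element $\psi_re(\bi)$ has degree $-2(-1)^{i_r+i_{r+1}}$. All modules are finite dimensional, and $\End$ refers to the underlying ungraded module. We say that $\bi$ is a \emph{word} of $M$ if $e(\bi)M\ne0$.

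Fix a reduced expression for each $w\in\Sym_n$ and use it to define $\psi_w$. We use the standard straightening rule (see \cite{KL} and \cite[Section~2]{BKW}): if $u=s_{r_1}\cdots s_{r_m}$, then
\begin{equation}\label{eq:straighten}
\psi_{r_1}\cdots\psi_{r_m}e(\bi)=\theta\,\psi_ue(\bi)+\sum_{\ell(v)<m}\psi_vp_v(y)e(\bi),
\end{equation}
where the $p_v$ are polynomials, and $\theta$ is $1$ if the expression is reduced and $0$ otherwise. If the expression is a subword of a reduced expression for $w$, then only elements $v\le w$ in the Bruhat order occur.

Let $M_i$ be an $R_{n_i}$-module for $i=1,2$, and put $n=n_1+n_2$. The induced module is
\[
M_1\circ M_2=\bigoplus_g\psi_g\otimes(M_1\otimes M_2),
\]
where $g$ runs over the \emph{shuffles}, the permutations increasing on $[1,n_1]$ and on $[n_1+1,n]$. We identify $M_1\otimes M_2$ with the summand for $g=1$. A \emph{leading shuffle} of a nonzero vector $v=\sum_g\psi_g\otimes v_g$ is a shuffle $g$ of greatest length with $v_g\ne0$. For such a $g$, comparing lengths in \eqref{eq:straighten} gives
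\begin{equation}\label{eq:leading}
(\psi_hv)_{hg}=v_g\qquad\text{if $hg$ is a shuffle and }\ell(hg)=\ell(h)+\ell(g).
\end{equation}
Call an endomorphism of $M_1\circ M_2$ \emph{induced} if it preserves $M_1\otimes M_2$. The induced endomorphisms form a subalgebra isomorphic to $\End(M_1)\otimes\End(M_2)$.

We work with the row Specht modules of \cite{KMR}. Speyer and Sutton use column Specht modules. By \cite[Theorem~8.5]{KMR}, passing between the two conventions interchanges $\mu$ and $\nu$ and conjugates both, which does not affect our statements. By \cite[Theorem~8.2]{KMR}, up to a grading shift,
\begin{equation}\label{eq:induced}
\RS^{(\mu,\nu)}\cong\RS^\mu\circ\RS^\nu,
\end{equation}
where the factors are the level one Specht modules of charges $\kappa_1$ and $\kappa_2$. Every word of a level one Specht module begins with its charge.

Two cases can be handled without the grading. Both depend on moving a strand to the front, an argument that goes back to \cite[Section~3]{FS}.

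\begin{lemma}\label{lem:front}
Let $\varphi\in\End(M_1\circ M_2)$, and let $m\in M_1\otimes M_2$ be a vector of word $\bi$ with $\varphi(m)\notin M_1\otimes M_2$. Let $g$ be a leading shuffle of $\varphi(m)$ and put $r=g(n_1+1)$. Then $r\le n_1$, the letter $i_r$ is the first letter of a word of $M_2$, and $M_1$ has the word $(i_r,i_1,\dots,i_{r-1},i_{r+1},\dots,i_{n_1})$.
\end{lemma}

\begin{proof}
We have $r\le n_1$ because $g\ne1$, and the second assertion is clear. Put $h=s_1\cdots s_{r-1}$. Then $hg$ is a shuffle of length $\ell(h)+\ell(g)$, so $\varphi(\psi_hm)=\psi_h\varphi(m)\ne0$ by \eqref{eq:leading}. Hence $\psi_hm$ is a nonzero vector of $M_1\otimes M_2$, which gives the stated word.
\end{proof}

\begin{proposition}\label{prop:distinct}
If $\kappa_1\ne\kappa_2$, then every endomorphism of $\RS^\mu\circ\RS^\nu$ is induced, for arbitrary nonempty partitions $\mu$ and $\nu$.
\end{proposition}

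\begin{proof}
Otherwise Lemma~\ref{lem:front} gives a word of $\RS^\mu$ beginning with $\kappa_2$.
\end{proof}

When the charges agree, we may and do assume that both are $0$.

\begin{proposition}\label{prop:segment}
Let $H=\RS^\mu$, where $\mu$ is a hook with odd arm and odd leg, and let $L$ be the Specht module of a single row or column, both of charge $0$. Then every endomorphism of $H\circ L$ and of $L\circ H$ is induced.
\end{proposition}

\begin{proof}
Every word of $H$ begins with $010$ or $011$, and contains more ones than zeros. We first show that $H$ is generated by its vectors whose words begin with $011$. Let $N$ be the quotient by the submodule that they generate.

Suppose that $3\le r<|\mu|$ and that every word of $N$ begins with the alternating word $010\cdots$ of length $r$. This holds for $r=3$. Then $\psi_1,\dots,\psi_{r-1}$ act as zero on $N$. By \eqref{eq:braid}, $y_r$ acts as a linear combination of $y_1$ and $y_2$, so it commutes with $\psi_r$. If $i_r=i_{r+1}$, then \eqref{eq:dot} gives $(y_{r+1}-y_r)\psi_r=1$ on $e(\bi)N$, and \eqref{eq:square} forces $e(\bi)N=0$. By induction every word of $N$ is alternating and begins with $0$. Such a word has at least as many zeros as ones, so $N=0$.

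If $\varphi\in\End(H\circ L)$ is not induced, we may therefore apply Lemma~\ref{lem:front} to a vector $m$ whose word $\bi$ begins with $011$. The only word of $L$ is $010\cdots$, so $i_r=0$. A shuffle of a word of $H$ with the word of $L$ that takes its first letter from $L$ cannot begin with $011$, so $r\ne1$. The lemma now gives a word of $H$ beginning with $00$, which is impossible.

This argument uses only the words of $H$ and $L$, so it also applies to their duals. Up to shift, $(L\circ H)^\circledast\cong H^\circledast\circ L^\circledast$ by \cite[Theorem~2.2]{LV}. Hence $\dim\End(L\circ H)=\dim\End(H)$, which proves the assertion for $L\circ H$.
\end{proof}

\section{The matrix of an endomorphism}\label{sec:matrix}

In this section and the next, both charges are $0$ and
\[
\mu=(a+1,1^b)\vdash n_1,\qquad \nu=(c+1,1^d)\vdash n_2,\qquad M=\RS^\mu\circ\RS^\nu.
\]
The modules $\RS^{(m)}$ and $\RS^{(1^m)}$ are isomorphic up to shift. We may therefore assume that
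\begin{equation}\label{eq:normal}
b=0\ \Longrightarrow\ a=0,\qquad\qquad c=0\ \Longrightarrow\ d=0.
\end{equation}

We need the following facts from \cite[Sections~5 and~7]{KMR}, in particular the duality theorem \cite[Theorem~7.25]{KMR}. The module $\RS^\mu$ is generated by a vector $z_\mu$ whose word is that of the row-initial tableau, and which is killed by every $y_r$ and by $\psi_r$ for $r\ne a+1$. Its dual is generated by a homogeneous functional $\zeta_\mu$ whose word is that of the column-initial tableau, and which is killed by every $y_r$ and by $\psi_r$ for $r\ne b+1$. The functional $\zeta_\mu$ is supported in the degree of the basis vector of $\RS^\mu$ indexed by the column-initial tableau.

Put $z=z_\mu\otimes z_\nu$, and let $g_0$ be the longest shuffle. Taking the $g_0$-component and interchanging the tensor factors gives an $(R_{n_2}\otimes R_{n_1})$-homomorphism $\pi\colon M\to\RS^\nu\otimes\RS^\mu$. This is the top quotient of the Mackey filtration \cite[Proposition~2.18]{KL}. Put
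\[
\zeta=(\zeta_\nu\otimes\zeta_\mu)\circ\pi.
\]
Divide $[1,n]$ into consecutive intervals $I_1,\dots,I_4$, and again into $J_1,\dots,J_4$, of sizes
\begin{equation}\label{eq:margins}
(a+1,\ b,\ c+1,\ d)\qquad\text{and}\qquad(d+1,\ c,\ b+1,\ a)
\end{equation}
respectively. The word $\bi$ of $z$ is alternating on each $I_s$ and starts there with $s-1$ modulo $2$. The word $\bj$ of $\zeta$ is alternating on each $J_t$ and starts there with $t-1$.

Let $X=(x_{st})$ be a $4\times4$ matrix of nonnegative integers whose row and column sums are given by \eqref{eq:margins}. The \emph{states} in which row $s$ and column $t$ enter the cell $(s,t)$ are
\[
\rho_{st}=s-1+\sum_{t'<t}x_{st'},\qquad \gamma_{st}=t-1+\sum_{s'<s}x_{s't}\pmod2.
\]
Thus an odd entry changes the states of its row and column, and an even entry changes neither. Call $(s,t)$ a \emph{clash} if $\rho_{st}\ne\gamma_{st}$, and let $\cl(X)$ be the number of clashes. Put $k=x_{11}+x_{12}+x_{21}+x_{22}$. We call $X$ \emph{admissible} if it satisfies the following conditions.
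\begin{enumerate}
\item[(A1)] The entry in every clash is zero.
\item[(A2)] No positive entry of row $2$ (respectively $4$) lies strictly left of the first positive entry of row $1$ (respectively $3$). No positive entry of column $2$ (respectively $4$) lies strictly above the first positive entry of column $1$ (respectively $3$).
\item[(A3)] $x_{11}>0$.
\item[(A4)] Suppose that $k\ge2$, that $s<s'$ and $t<t'$, and that $x_{st}$ and $x_{s't'}$ are the only positive entries in the rectangle $[s,s']\times[t,t']$. Suppose also that $x_{pq}=0$ whenever $p>s'$ and $t<q<t'$, and whenever $s<p<s'$ and $q>t'$. Then neither $(s,t')$ nor $(s',t)$ is a clash.
\end{enumerate}
The hypothesis on the $x_{pq}$ in (A4) is vacuous for a $2\times2$ rectangle, for a rectangle in columns $3,4$, and for a rectangle in rows $3,4$. Finally, put
\[
X_0=\begin{pmatrix}0&0&1&a\\0&0&b&0\\1&c&0&0\\d&0&0&0\end{pmatrix}.
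\]

\begin{proposition}\label{prop:matrix}
If $M$ has an endomorphism of degree $0$ that is not induced, then there is an admissible matrix $X$ with $\cl(X)=\cl(X_0)$.
\end{proposition}

\begin{proof}
Let $\varphi$ be such an endomorphism. For $w\in\Sym_n$ put
\[
f(w)=\zeta(\psi_w\varphi(z)),\qquad k(w)=\#\{r\le n_1: w(r)\le n_2\},
\]
and let $W=\{w: k(w)\ge1,\ f(w)\ne0\}$. If $u\le w$ in the Bruhat order, then $k(u)\ge k(w)$. Note that $\varphi(z)$ is killed by everything that kills $z$, in particular by every $y_r$.

\smallskip
\emph{Step 1: $W$ is nonempty.} Since $\varphi$ is not induced, $\varphi(z)$ has a leading shuffle $g\ne1$. Put $h=g_0g^{-1}$. By \eqref{eq:leading}, $\pi(\psi_h\varphi(z))\ne0$. The functional $\zeta_\nu\otimes\zeta_\mu$ generates the dual of $\RS^\nu\otimes\RS^\mu$ and is killed by the $y_r$. So there is $h'\in\Sym_{n_2}\times\Sym_{n_1}$ with $\zeta(\psi_{h'}\psi_h\varphi(z))\ne0$. The permutation $h^{-1}$ is increasing on $[1,n_2]$ and on $[n_2+1,n]$, so $\ell(h'h)=\ell(h')+\ell(h)$. Moreover $k(h'h)=k(h)\ge1$, since $h$ sends $g(n_1+1)\le n_1$ to $1$. By \eqref{eq:straighten}, some $u\le h'h$ lies in $W$.

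\smallskip
\emph{Step 2: the shortest elements of $W$.} Let $\ell$ be the least length of an element of $W$, and let $u\in W$ have length $\ell$. By \eqref{eq:straighten}, any reduced expression for $u$ may be used to compute $f(u)$. It follows that $u$ is increasing on each $I_s$, since otherwise some reduced expression ends in an $s_r$ with $\psi_rz=0$. Similarly $u^{-1}$ is increasing on each $J_t$.

Next, if $b>0$ then $u(1)<u(a+2)$. Otherwise $u$ has a reduced expression ending in $s_1\cdots s_{a+1}$, and $\psi_1\cdots\psi_{a+1}z_\mu=0$ because its word begins with $1$. The same argument applies to $z_\nu$ and, with $u^{-1}$ in place of $u$, to $\zeta_\nu$ and $\zeta_\mu$.

Let $w$ be the element of $W$ of length $\ell$ that is lexicographically least in one-line notation, and put $x_{st}=|w(I_s)\cap J_t|$. We say that $r$ \emph{belongs to} the cell $(s,t)$ if $r\in I_s$ and $w(r)\in J_t$. Since $f(w)\ne0$, we have $i_r=j_{w(r)}$ for all $r$. For the least $r$ belonging to $(s,t)$, this says that $\rho_{st}=\gamma_{st}$, so (A1) holds. The preceding paragraph gives (A2). As $k=k(w)\ge1$, condition (A3) follows from (A2).

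\smallskip
\emph{Step 3: condition} (A4). Assume its hypotheses. Let $r$ be the greatest element belonging to $(s,t)$ and $r'$ the least element belonging to $(s',t')$. Each of $(s,t')$ and $(s',t)$ is a clash exactly when $i_r=i_{r'}$. Suppose that this equality holds.

There is no $m$ with $r<m<r'$ and $w(r)<w(m)<w(r')$, since it would belong to a cell of the rectangle other than $(s,t)$ and $(s',t')$. Hence $w'=w\cdot(r\ r')$ has length $\ell+1$. Also $k(w')\ge k-1\ge1$. By \eqref{eq:dot},
\[
\bigl(y_{w'(r)}\psi_{w'}-\psi_{w'}y_r\bigr)e(\bi)
\]
is a signed sum of the products obtained from $\psi_{w'}e(\bi)$ by deleting one crossing, between strand $r$ and a strand $m$ with $i_m=i_r$. Apply this element to $\varphi(z)$ and then apply $\zeta$. The result is zero. By \eqref{eq:straighten} and the minimality of $\ell$, the term for $m$ contributes only if $u_m=w'\cdot(r\ m)$ has length $\ell$ and lies in $W$. The term $m=r'$ contributes $\pm f(w)\ne0$. We show that no other term contributes.

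If $m<r$, or if $m>r$ and $w(m)<w(r)$, then $u_m$ is lexicographically smaller than $w$. The remaining possibility is $m>r'$ and $w(r)<w(m)<w(r')$. Then $m$ belongs to a cell $(p,q)$ with $p>s'$ and $t\le q<t'$, so $q=t$ by hypothesis. Now $u_m^{-1}$ sends $w(r)$ to $r'$ and $w(m)$ to $r$. It is therefore not increasing on $J_t$, and Step 2 excludes it. This contradiction proves (A4).

\smallskip
\emph{Step 4: the degree.} Let $\beta_{st}$ be the sum of $(-1)^{i_r}$ over the $r$ belonging to $(s,t)$. Strands belonging to $(s,t)$ and $(s',t')$ with $s<s'$ cross exactly when $t>t'$, and there are no other crossings. Hence
\begin{align*}
\deg\psi_we(\bi)
&=-2\sum_{s,t}\Bigl(\sum_{t'<t}\beta_{st'}\Bigr)\Bigl(\sum_{s'<s}\beta_{s't}\Bigr)\\
&=-\frac12\sum_{s,t}\bigl((-1)^{\rho_{s1}}-(-1)^{\rho_{st}}\bigr)\bigl((-1)^{\gamma_{1t}}-(-1)^{\gamma_{st}}\bigr).
\end{align*}
The row and column sums of $(\beta_{st})$ are determined by \eqref{eq:margins}. So are $\sum_s(-1)^{\rho_{st}}$ for each $t$ and $\sum_t(-1)^{\gamma_{st}}$ for each $s$. On expanding the product, the only part that depends on $X$ is therefore
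\[
-\frac12\sum_{s,t}(-1)^{\rho_{st}+\gamma_{st}}=\cl(X)-8.
\]
(This is a form of the familiar relation between inversions of an alternating sign matrix and vertex types in the six-vertex model; see for example \cite{BDZ}.)

The same formula applies to the permutation $w_0$ with matrix $X_0$, which takes each hook from its row-initial to its column-initial tableau and then applies $g_0$. The functional $\zeta$ is supported in the degree of $\psi_{w_0}z$. Since $f(w)\ne0$ and $\varphi$ has degree $0$, we get $\deg\psi_we(\bi)=\deg\psi_{w_0}e(\bi)$. Thus $\cl(X)=\cl(X_0)$.
\end{proof}

\section{The parity calculation}

This section is purely combinatorial. Its goal is the following result.

\begin{proposition}\label{prop:parity}
Suppose that $X$ is admissible and $\cl(X)=\cl(X_0)$. Then either $(\mu,\nu)$ is exceptional, or one of $\mu,\nu$ is a row or column of even size and the other has odd arm and odd leg.
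\end{proposition}

Fix such an $X$, and divide it into $2\times2$ blocks NW, NE, SW and SE. The entries of NW sum to $k>0$, and by \eqref{eq:margins} so do those of SE. Transposing $X$ and replacing $(a,b,c,d)$ by $(d,c,b,a)$ preserves admissibility, \eqref{eq:normal}, both clash numbers and the conclusion. This is what we mean by symmetry below.

We write a pair of states as a word, and call $00$ and $11$ \emph{pure} and $01$ and $10$ \emph{mixed}. Put
\[
\tau=(a+1,b+1),\qquad\sigma=(d+1,c+1)\pmod 2.
\]
Rows $1,2$ leave NE in states $\tau$, and columns $1,2$ leave SW in states $\sigma$. Columns $3,4$ leave SE in the reverse of $\tau$, and rows $3,4$ leave SE in the reverse of $\sigma$.

We cannot have $\{\tau,\sigma\}=\{00,11\}$. Indeed, a row and a column leave a cell that is not a clash in equal states, so working backwards from $(4,4)$ would show that every cell of SE is a clash, contrary to $k>0$. Counting in $X_0$ now gives
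\begin{equation}\label{eq:identity}
\cl(X_0)=
\begin{cases}
2&\text{if $\tau=\sigma$ is pure},\\
5&\text{if exactly one of $\tau,\sigma$ is mixed},\\
6&\text{if both are mixed}.
\end{cases}
\end{equation}

Let $u$ be the states of rows $1,2$ and $v$ the states of columns $1,2$ as they leave NW. Let $p$ be the states of columns $3,4$ and $q$ the states of rows $3,4$ as they enter SE. Below, $\ev$ denotes an even entry (possibly zero), $\od$ an odd entry and $*$ an arbitrary entry.

\begin{lemma}\label{lem:tables}
The block NW has one of the following forms. In the first five $k$ is even, and in the last two $k$ is odd.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc|cc}
\mathrm{NW}&\blk{\ev}000&\blk{\od}{\od}{\ev}0&\blk{\od}{\ev}{\od}0&\blk{\od}{\ev}{\ev}{\od}&\blk{\od}{\od}{\od}{\od}&\blk{\od}{\ev}{\ev}{\ev}&\blk{\od}{\od}{\od}{\ev}\\\hline
u&01&01&10&10&01&11&00\\
v&01&10&01&10&01&11&00\\
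\text{clashes}&2&1&1&0&0&0&0
\end{array}
\]
The block NE has one of the following forms.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&u&\mathrm{NE}&(\tau,p)&\text{clashes}\\\hline
\mathrm{N1}&01&\blk{\ev}000&(01,01)&2\\
\mathrm{N2}&01&\blk{\od}{\od}{\ev}0\text{ or }\blk{\od}{\ev}{\od}0&(01,10)\text{ or }(10,01)&1\\
\mathrm{N3}&01&\blk{\od}{\ev}{\ev}{*}\text{ or }\blk{\od}{\od}{\od}{*}&p=\tau&0\\
\mathrm{N4}&10&\blk00{\ev}0&(10,01)&2\\
\mathrm{N5}&10&\blk00{\od}{*}&(11,11)\text{ or }(10,10)&1\\
\mathrm{N6}&11&\blk0000&(11,01)&2\\
\mathrm{N7}&00&\blk{\ev}0{\ev}0&(00,01)&2\\
\mathrm{N8}&00&\blk{\od}{\ev}00&(10,11)&2\\
\mathrm{N9}&00&\blk{\ev}0{\od}{*}\text{ or }\blk{\od}{\od}0{*}&(00,10)\text{ or }(01,11)&1
\end{array}
\]
The block SW is the transpose of one of these forms, with $(v,\sigma,q)$ in place of $(u,\tau,p)$.
\end{lemma}

\begin{proof}
Rows and columns enter NW in states $01$, and columns enter NE in states $01$. Follow the states through the four cells, placing a zero in each clash as (A1) requires. This gives the tables, apart from the following further zeros. If $x_{11}$ is even, then it is positive and $(1,2)$ and $(2,1)$ are clashes, so $x_{22}=0$ by (A4). In N1 we have $x_{24}=0$ for the same reason if $x_{13}>0$, and by (A2) if $x_{13}=0$. The zeros in column $4$ of N4, N5 and N6 that are not in clashes follow from (A2). The last assertion holds by symmetry.
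\end{proof}

\begin{lemma}\label{lem:even}
Proposition~\ref{prop:parity} holds when $k$ is even.
\end{lemma}

\begin{proof}
Here NE is one of N1--N5. Let $\varepsilon$ be the number of clashes in NE, reduced by $1$ if $u=10$. Define $\varepsilon'$ in the same way from SW and $v$, and let $\eta$ be the number of clashes in SE. By the first table,
\begin{equation}\label{eq:count}
\cl(X)=\delta+\varepsilon+\varepsilon'+\eta,
\end{equation}
where $\delta=0$ if all entries of NW are odd and $\delta=2$ otherwise.

By the second table, columns $3,4$ either leave SE in the states in which they entered, or enter in mixed states and leave in the reverse states. Call the columns \emph{fixed} or \emph{swapped} accordingly, and use the same terms for rows $3,4$. If the columns are fixed, then $\varepsilon=0$ when $\tau$ is pure and $\varepsilon=1$ when $\tau$ is mixed. If they are swapped, then $\varepsilon=0$, except in N1, where $\varepsilon=2$.

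We first claim:
\begin{equation}\label{eq:row2}
\text{if $u=01$ and $\delta=2$, then row $2$ has a positive entry in NE.}
\end{equation}
In this situation NW has one of the first two forms, so $a>0$, and hence $b>0$ by \eqref{eq:normal}. If the claim fails, NW has the second form and $x_{21}=b$ is the only positive entry in row $2$. As $v=10$, the cell $(3,1)$ is a clash. Let $x_{3t}$ be the first positive entry in row $3$. By (A2), row $4$ is zero to the left of column $t$. So (A4) applies to $(2,1)$ and $(3,t)$ and gives a contradiction. This proves \eqref{eq:row2}. In particular N1, and by symmetry its transpose, can occur only if $\delta=0$.

Suppose that SE has an odd entry. It then has two or four, and following the states gives these possibilities:
\begin{itemize}
\item four odd entries: rows and columns are fixed and mixed, and $\eta=0$;
\item two in one row: the columns are swapped, the rows are fixed, and $\eta=1$;
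\item two in one column: the rows are swapped, the columns are fixed, and $\eta=1$;
\item two on the diagonal: both are swapped, $p=q$, and $\eta=0$;
\item two on the antidiagonal: both are swapped, $p\ne q$, and $\eta=2$.
\end{itemize}
In each case $\tau$ or $\sigma$ is mixed, so $\cl(X_0)\ge5$. If neither N1 nor its transpose occurs, then $\varepsilon+\varepsilon'+\eta\le2$. If exactly one of them occurs, then $\delta=0$ and $\varepsilon+\varepsilon'+\eta\le4$. If both occur, then $\delta=0$ and $p=q=01$, so $\eta=0$. Thus \eqref{eq:count} always gives $\cl(X)\le4$, a contradiction.

Hence all entries of SE are even, and the rows and columns are fixed. Then $\varepsilon$, $\varepsilon'$ and $\eta$ are the numbers of clashes in the blocks NE, SW and SE of $X_0$. Since NW contains two clashes in $X_0$, we conclude that $\delta=2$.

If $\tau=\sigma=11$, then $n_1$ and $n_2$ are odd and at least $k\ge2$, so (E2) holds. If $\tau=\sigma=00$, then NE has form N3 with three odd entries, so $n_1\ge5$. Likewise $n_2\ge5$, and (E3) holds.

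By symmetry we may now assume that $\tau$ is mixed. Then NE is N2 or N4, so $x_{24}=0$ and $p$ is mixed. Suppose that column $4$ has a positive entry in SE, the first being $x_{s'4}$. Then $(s',3)$ is a clash. If $x_{s3}>0$ for some $2\le s<s'$, then (A4), applied to the greatest such $s$, gives a contradiction. So $x_{s3}=0$ for $2\le s\le s'$, and (A2) forces $x_{13}>0$. But then NE is N2 and its second row is zero, contrary to \eqref{eq:row2}.

Therefore $x_{14}=a$. Row $1$ has sum $a+1$ and $x_{11}>0$, so $x_{13}=0$. Thus NE is N4, which gives $a=0$ and $p=01$, and $\mu$ is a column of even size. The positive entries of SE lie in column $3$, whose state is $0$, so $\sigma\ne11$. If $\sigma=00$, then $\nu$ has odd arm and odd leg. If $\sigma$ is mixed, then by symmetry $\nu$ is a row of even size, and (E1) holds.
\end{proof}

\begin{lemma}\label{lem:odd}
If $k$ is odd, then $(\mu,\nu)$ satisfies {\rm(E3)}.
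\end{lemma}

\begin{proof}
If $u=v=11$, then NE and SW have form N6, so $\tau=\sigma=11$ and $\cl(X)\ge4$, contrary to \eqref{eq:identity}. Hence $u=v=00$ and $k\ge3$, and neither $\tau$ nor $\sigma$ is $11$.

Suppose that $\tau=\sigma=00$. Then $\cl(X)=2$, so NE and SW both have form N9 and are nonzero. The odd numbers $n_1$ and $n_2$ therefore exceed $k$, and (E3) holds.

It remains to exclude, by symmetry, the case that $\tau$ is mixed. Then $p=11$. Suppose first that SW is the transpose of N7, so that $x_{41}=x_{42}=0$, $q=01$ and $d$ is odd. The cells $(3,3)$ and $(3,4)$ are clashes. So the last positive entry of row $3$ lies in SW, while the first positive entry of row $4$ lies in SE, below a clash. This contradicts (A4).

Consequently either $\sigma$ is mixed and $q=11$, or $\sigma=00$, $q=10$ and SW has one clash. In both cases NW, NE and SW together contain at most $\cl(X_0)-2$ clashes. We finish by showing that SE contains at most one. The cell $(3,3)$ is not a clash.

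Suppose that $x_{33}$ is even, so that $(3,4)$ is not a clash. If $q=11$, then $(4,3)$ is not a clash either. If $q=10$, then row $3$ must leave in state $0$, so $x_{34}$ is odd. Row $4$ and column $4$ then both enter $(4,4)$ in state $0$, so $(4,4)$ is not a clash.

Suppose that $x_{33}$ is odd. Then $(3,4)$ is a clash, column $3$ enters row $4$ in state $0$, and column $4$ enters row $4$ in state $1$. If $x_{43}$ is odd, then neither $(4,3)$ nor $(4,4)$ is a clash. If $x_{43}$ is even, then column $3$ leaves in state $0$, so $\tau=10$ and NE is N8. Now $x_{24}=x_{34}=0$, and $x_{14}<a$ because the other three entries of row $1$ are odd. Hence $x_{44}>0$. Row $4$ therefore has state $1$ at $(4,4)$ and at $(4,3)$, so $(4,3)$ is a clash. This contradicts (A4) for $(3,3)$ and $(4,4)$.
\end{proof}

Lemmas~\ref{lem:even} and~\ref{lem:odd} together prove Proposition~\ref{prop:parity}.

\section{Ruling out a decomposition}

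To pass from endomorphisms of degree $0$ to ungraded decompositions, we use a theorem of Gordon and Green \cite[Theorem~3.2]{GG}. It states that a finite-dimensional graded module over a finite-dimensional $\mathbb Z$-graded algebra is indecomposable as a graded module if and only if it is indecomposable as an ungraded module.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:induced} we may work with $M=\RS^\mu\circ\RS^\nu$. A decomposition of either factor induces a decomposition of $M$.

Conversely, suppose that $\RS^\mu$ and $\RS^\nu$ are indecomposable. The criteria of Murphy and Speyer depend only on $\operatorname{char}\F$, so we may assume that $\F$ is algebraically closed. Then $\End(\RS^\mu)\otimes\End(\RS^\nu)$ is a local algebra.

We claim that every endomorphism of $M$ of degree $0$ is induced. If $\kappa_1\ne\kappa_2$, this is Proposition~\ref{prop:distinct}. Suppose that $\kappa_1=\kappa_2$ and that the claim fails. Since $(\mu,\nu)$ is not exceptional, Propositions~\ref{prop:matrix} and~\ref{prop:parity} show that one component is a row or column and the other has odd arm and odd leg. This contradicts Proposition~\ref{prop:segment}.

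Thus the endomorphisms of degree $0$ lie in a local algebra, and $0$ and $1$ are the only idempotents among them. So $M$ is indecomposable as a graded module, and hence as an ungraded module.
\end{proof}

For $\kappa_1\ne\kappa_2$, Theorem~\ref{thm:main} is the first assertion of the Speyer--Sutton conjecture. The second assertion is contained in the following classification.

\begin{corollary}\label{cor:classification}
Let $e=2$ and $\operatorname{char}\F=0$, and let $(\mu,\nu)$ be a bihook. Then $\RS^{(\mu,\nu)}$ is decomposable if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\mu$ or $\nu$ has odd size, and its arm and leg are both at least $2$;
\item[(ii)] $\kappa_1=\kappa_2$ and, after possibly conjugating one or both components, $(\mu,\nu)$ is
\[
\bigl((2k),(2j)\bigr),\qquad\bigl((2k+1),(2j+1)\bigr)\qquad\text{or}\qquad\bigl((2k+2,1),(2j+2,1)\bigr)
\]
for some $j,k\ge1$.
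\end{enumerate}
\end{corollary}

\begin{proof}
By Speyer's theorem \cite{Speyer}, condition (i) holds exactly when $\RS^\mu$ or $\RS^\nu$ is decomposable. The modules in (ii) are decomposable by \cite[Theorems~4.1 and~5.4]{SS}. The exceptional bihooks that do not satisfy (i) are exactly those listed in (ii), so Theorem~\ref{thm:main} shows that there are no others.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} holds in every characteristic, but it does not complete the classification in positive characteristic when $\kappa_1=\kappa_2$. The bihooks in Corollary~\ref{cor:classification}(ii) are treated in \cite{SS,MSS}. What remains are the bihooks of types (E2) and (E3) in which $\RS^\mu$ and $\RS^\nu$ are indecomposable although some component has arm and leg at least $2$. These lie outside the conjecture, and we do not decide them. For them, admissible matrices with $\cl(X)=\cl(X_0)$ can exist, so the degree alone gives no obstruction.
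\end{remark}

\end{document}
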